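\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\HL}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[NLS with $\delta$ at and above the threshold]{Global dynamics at and above the threshold for the nonlinear Schr\"odinger equation with repulsive delta potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mass-supercritical focusing Schr\"odinger equation on the line with a repulsive delta potential. We complete the classification of $H^1$ solutions at the threshold action by proving finite time blow-up without finite variance. We then show that every solution slightly above the threshold scatters, blows up in finite time, or is trapped by the ground states, and that all nine combinations of forward and backward behavior occur. Both results hold at every frequency, for even data and for data without symmetry.
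\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper concerns the long-time behavior of solutions to
\begin{equation}\label{NLS}\tag{$\delta$NLS}
 i\partial_tu+\partial_x^2u+\gamma\delta u+|u|^{p-1}u=0,\qquad u(0)=u_0\in H^1(\R),
\end{equation}
where $p>5$ and $\gamma<0$. Here $-\Delta_\gamma=-\partial_x^2-\gamma\delta$ is the self-adjoint operator given by the form $\|f'\|_{L^2}^2+|\gamma||f(0)|^2$ on $H^1(\R)$. Each $u_0$ generates a unique maximal solution $u\in C((T_-,T_+);H^1)$, which depends continuously on $u_0$ and conserves
\[
 M(f)=\|f\|_{L^2}^2,\qquad
 E_\gamma(f)=\frac12\|f'\|_{L^2}^2+\frac{|\gamma|}2|f(0)|^2-\frac1{p+1}\|f\|_{L^{p+1}}^{p+1};
\]
see \cite{FOO,Caz}. In positive time, $u$ \emph{blows up} if $T_+<\infty$, and then $\|u(t)\|_{H^1}\to\infty$. It \emph{scatters} if $T_+=\infty$ and $e^{-it\Delta_\gamma}u(t)$ converges in $H^1$. It \emph{grows up} if $T_+=\infty$ and it is unbounded in $H^1$.

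For $\omega>0$, the action and the virial functional are
\[
 S_{\omega,\gamma}=E_\gamma+\frac\omega2M,\qquad
 K_\gamma(f)=\|f'\|_{L^2}^2+\frac{|\gamma|}2|f(0)|^2-\frac{p-1}{2(p+1)}\|f\|_{L^{p+1}}^{p+1}.
\]
Let $n_{\omega,\gamma}$ be the infimum of $S_{\omega,\gamma}(f)$ over nonzero $f\in H^1$ with $K_\gamma(f)=0$, and let $r_{\omega,\gamma}$ be the same infimum over even $f$. Let $Q_{\omega,\gamma}$ be the positive even $H^1$ solution of $-\Delta_\gamma Q+\omega Q=Q^p$. It exists when $\omega>\gamma^2/4$, also for $\gamma=0$, and decays exponentially.

\begin{proposition}[\cite{FJ,II}]\label{var}
Let $\gamma<0$.
\begin{enumerate}
\item $n_{\omega,\gamma}=n_{\omega,0}=S_{\omega,0}(Q_{\omega,0})$, and $n_{\omega,\gamma}$ has no minimizer.
\item If $\omega\le\gamma^2/4$, then $r_{\omega,\gamma}=2n_{\omega,0}$ and there is no minimizer.
\item If $\omega>\gamma^2/4$, then $n_{\omega,0}<r_{\omega,\gamma}<2n_{\omega,0}$ and the minimizers are $e^{i\theta}Q_{\omega,\gamma}$.
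\item The infima do not change if $K_\gamma(f)=0$ is replaced by the Nehari constraint $\langle S_{\omega,\gamma}'(f),f\rangle=0$.
\end{enumerate}
\end{proposition}

This leads to three settings: general data, even data at low frequency, and even data at high frequency. Each has a phase space $\cH$, a threshold $m$, and a set $\cG$ of ground state profiles:
\[
\begin{array}{c|c|c|c|l}
 &\text{frequency}&\cH&m&\cG\\ \hline
 \mathrm{(G)}&\omega>0&H^1&n_{\omega,\gamma}&\{e^{i\theta}Q_{\omega,0}(\cdot-y):\theta,y\in\R\}\\
 \mathrm{(L)}&0<\omega\le\gamma^2/4&H^1_\even&r_{\omega,\gamma}&\{e^{i\theta}Q_{\omega,0}(|\cdot|-y):\theta\in\R,\ y\ge0\}\\
 \mathrm{(H)}&\omega>\gamma^2/4&H^1_\even&r_{\omega,\gamma}&\{e^{i\theta}Q_{\omega,\gamma}:\theta\in\R\}
\end{array}
\]
In case (H), Gustafson and Inui \cite[Theorem 1.5]{GIh} constructed even solutions $U^\pm$ which approach $e^{i\omega t}Q_{\omega,\gamma}$ exponentially as $t\to\infty$. In negative time $U^+$ blows up and $U^-$ scatters. Below, ``up to symmetry'' refers to phase rotation, time translation and the reversal $u(t)\mapsto\overline{u(-t)}$. The known classification can be summarized as follows.

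\begin{theorem}[\cite{II,AI,In,GIh,GIl}]\label{known}
In any of the three cases, let $u_0\in\cH\setminus\{0\}$ satisfy $S_{\omega,\gamma}(u_0)\le m$.
\begin{enumerate}
\item If $K_\gamma(u_0)>0$, then $u$ scatters in both time directions, unless we are in case \textup{(H)} and $u=U^-$ up to symmetry.
\item If $K_\gamma(u_0)=0$, then we are in case \textup{(H)} and $u_0\in\cG$.
\item If $K_\gamma(u_0)<0$ and $xu_0\in L^2$, then $u$ blows up in both time directions, unless we are in case \textup{(H)} and $u=U^+$ up to symmetry.
\end{enumerate}
\end{theorem}

The part $S_{\omega,\gamma}(u_0)<m$ is due to Ikeda and Inui \cite{II}. The threshold is treated in \cite{AI,In} for (G), in \cite{GIl} for (L), and in \cite[Theorem 1.6]{GIh} for (H). The last two papers fix the mass and the energy separately; the other data with $S_{\omega,\gamma}(u_0)=m$ lie below the threshold of another frequency \cite[Appendix A]{GIh}.

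Without $xu_0\in L^2$, the available arguments give only blow-up or grow-up; see \cite{II,GIg} and the remarks in \cite{GIh}. Our first result removes this assumption and keeps the full conclusion.

\begin{theorem}[Blow-up on and below the threshold]\label{thmA}
In any of the three cases, let $u_0\in\cH$ satisfy $S_{\omega,\gamma}(u_0)\le m$ and $K_\gamma(u_0)<0$. Then $u$ blows up in finite time in both directions, unless we are in case \textup{(H)} and $u=U^+$ up to symmetry.
\end{theorem}

The dynamics above $n_{\omega,\gamma}$, and above $r_{\omega,\gamma}$ for even data, are listed as open problems in \cite[Section 1.2]{GIh}. Our second result describes them near the threshold.

\begin{theorem}[Global dynamics above the threshold]\label{thmB}
In any of the three cases there are $\eps_*,C_*>0$, depending only on $p,\gamma,\omega$, such that the following holds for $0<\eps\le\eps_*$. If $u_0\in\cH$ and
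\[
 S_{\omega,\gamma}(u_0)\le m+\eps^2,
\]
then $u$ has exactly one of these behaviors in positive time:
\begin{enumerate}
\item $u$ scatters;
\item $u$ blows up in finite time;
\item $u$ is trapped: $T_+=\infty$ and $\dist_{H^1}(u(t),\cG)\le C_*\eps$ for all large $t$.
\end{enumerate}
The same is true in negative time, and each of the nine combinations of behaviors occurs for some such $u_0$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item No spatial decay is assumed. In particular, no solution in $\cH$ with action at most $m+\eps_*^2$ grows up.
\item The order $\eps$ of the trapping distance is optimal in case (H), as the standing waves $e^{i\omega't}Q_{\omega',\gamma}$ with $|\omega'-\omega|\approx\eps$ show.
\item We do not prove that a trapped solution splits asymptotically into solitons and radiation, or that the trapped data form a manifold. The constant $\eps_*$ is not explicit.
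\end{enumerate}
\end{remark}

\subsection{Background and idea of proof}

For $\gamma=0$, scattering below the ground state is proved in \cite{FXC,AN}, and the threshold solutions are classified in \cite{DR,CFR}. The division into nine sets above the ground state is due to Nakanishi and Schlag \cite{NS}, for the radial cubic equation in three dimensions; see \cite{Na} for that equation with a potential. Their proof of blow-up uses the radial Sobolev inequality, which gives no decay for even functions on the line.

Recently Yang \cite{Y} proved finite time blow-up strictly below the ground state for the three-dimensional cubic equation, without symmetry or finite variance. Liu and Yang \cite{LY} extended this to dimensions at least two and critical regularity $0<s_c\le1/2$. Yang's idea is to let the virial weight move with the solution. The weight is a logarithmic average of slope-constrained projections of the cumulative mass, so that its time derivative contributes a term with a good sign. We use this construction, and Lemma \ref{weight} is essentially taken from \cite{Y,LY}. We apply it to the symmetrized density, which makes the weight vanish at the potential even when $u$ is not even.

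The error in the virial inequality of \cite{Y,LY} is a fixed small multiple of the kinetic energy. That is enough strictly below the threshold, where $K_\gamma(u(t))$ stays away from zero. It is not enough at the threshold, where $K_\gamma(u(t))$ may tend to zero, or above it, where the sign can change.

Our main estimate, Lemma \ref{error}, shows that near the ground states the error is a small multiple of $|\mu|+\eps$. Here $\mu$ measures how far $\|u\|_{L^{p+1}}^{p+1}$ is from its ground state value. To prove it, we deform $u$ along the difference between $x$ and the weight, and insert the result in the sharp Sobolev inequality. This is a version, for changes of variable, of Banica's argument \cite{Ba} for changes of phase. For the virial quantity $V$ we then obtain, when $|\mu|$ is small,
\[
 V'/\mu\gtrsim1\quad\text{if }|\mu|\gg\eps,\qquad\qquad |V|+|\mu'|\lesssim|\mu|+\eps .
\]
These inequalities replace the modulation analysis of \cite{DR,NS,GIh,GIl}. They do not require a minimizer, so the three cases, including the critical frequency $\omega=\gamma^2/4$, are handled together. The scheme of ejection followed by a one-pass theorem is that of \cite{NS}, and scattering is obtained by concentration compactness as in \cite{KM,BV,II}.

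Section \ref{sec2} contains the variational estimates and the quoted results. Section \ref{sec3} proves the virial inequalities. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{sec4} and \ref{sec5}.

\subsection{Notations}

We fix one of the three cases and write $S=S_{\omega,\gamma}$, $K=K_\gamma$, and
\begin{gather*}
 \|f\|^2=\|f'\|_{L^2}^2+|\gamma||f(0)|^2+\omega\|f\|_{L^2}^2,\qquad N(f)=\|f\|_{L^{p+1}}^{p+1},\\
 \kappa=\frac2{p+1},\qquad A=\frac{2m}{1-\kappa},\qquad \mu(f)=A-N(f).
\end{gather*}
Thus $2S(f)=\|f\|^2-\kappa N(f)$. For $0\le\eps\le1$ let
\[
 \cH_\eps=\{f\in\cH:S(f)\le m+\eps^2\},\qquad d(f)=|\mu(f)|+\eps .
\]
The set $\cH_\eps$ is invariant under the flow. The symbols $A_0$, $\mu_0$ and $D_0$ refer to $\gamma=0$, $\cH=H^1$, $m=n_{\omega,0}$, where $D$ is defined in \eqref{D}. We have $A=A_0$ in (G), $A=2A_0$ in (L), and $A<2A_0$ in (H). Unless stated otherwise, constants depend only on $p,\gamma,\omega$. Finally, $\tau_yf=f(\cdot-y)$, and $\HL$ is the uncentered Hardy--Littlewood maximal operator.

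\section{Preliminaries}\label{sec2}

\subsection{Variational argument}

Apply Proposition \ref{var}(4) to the multiple of $f$ that satisfies the Nehari constraint. This gives the sharp Sobolev inequality
\begin{equation}\label{D}
 D(f):=\|f\|^2-A^{1-\kappa}N(f)^\kappa\ge0\qquad(f\in\cH).
\end{equation}
If $D(f)=\mu(f)=0$, then $f$ is a Nehari minimizer. It is then a critical point of $S$, so $K(f)=0$. By Proposition \ref{var},
\begin{equation}\label{equality}
 D(f)=\mu(f)=0\quad\Longrightarrow\quad\text{we are in case (H) and }f\in\cG.
\end{equation}
We also have the identity
\begin{equation}\label{DS}
 D(f)=2(S(f)-m)+Y(N(f)),\qquad Y(s)=(1-\kappa)A+\kappa s-A^{1-\kappa}s^\kappa,
\end{equation}
where $0\le Y(s)\le C\min\{|s-A|,|s-A|^2\}$ for $s\ge0$. Hence
\begin{equation}\label{bounds}
 \|f\|^2\le C(1+|\mu(f)|),\qquad D(f)\le C\min\{d(f),d(f)^2\}\qquad(f\in\cH_\eps).
\end{equation}

The next lemma is a uniform version, valid above the threshold, of the comparison of $K$ and $\mu$ in \cite[Section 2.1]{GIh}.

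\begin{lemma}\label{Kmu}
There are $C_0\ge1$ and $c_0>0$ such that $K(f)/\mu(f)\ge c_0$ whenever $f\in\cH_\eps$, $|\mu(f)|>C_0\eps$ and $\mu(f)\le A/2$. For nonzero $f\in\cH_0$, the numbers $K(f)$ and $\mu(f)$ have the same sign.
\end{lemma}

\begin{proof}
Let $q=(p-1)/4>1$ and $f_s=s^{1/4}f(s^{1/2}\cdot)$. Write $N=N(f)$ and $\mu=\mu(f)$. Then
\[
 S(f_s)=\frac s2\|f'\|_{L^2}^2+\frac{\sqrt s}2|\gamma||f(0)|^2+\frac\omega2M(f)-\frac{s^qN}{p+1},
\]
and the derivative at $s=1$ is $K(f)/2$. Choose $s$ with $s^qN=A$. Then $S(f_s)\ge m$ by \eqref{D} and \eqref{DS}. Since $\sqrt s$ is concave, we obtain
\begin{equation}\label{concave}
 \frac12K(f)(s-1)\ge\frac N{p+1}\bigl(s^q-1-q(s-1)\bigr)-\eps^2 .
\end{equation}
The sign of $s-1$ is that of $\mu$. For $\eps=0$ this proves the last assertion when $\mu\ne0$. When $\mu=0$, use \eqref{DS} and \eqref{equality}.

If $\mu\le A/2$, then $s\le2$. So $s-1\approx\mu/N$, and the first term on the right of \eqref{concave} is comparable to $\mu^2/N$. If moreover $|\mu|>C_0\eps$, then
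\[
 \frac{\mu^2}N\ge\frac{\mu^2}{A+|\mu|}\ge\frac{C_0^2}{A+C_0}\,\eps^2 .
\]
For large $C_0$ the term $\eps^2$ in \eqref{concave} is absorbed, and $K(f)/\mu\ge c_0$ follows.
\end{proof}

The same proof applies to $\gamma=0$. The following estimate is a form of Banica's inequality \cite{Ba}.

\begin{lemma}\label{current}
Let $f\in\cH$ and $j=2\im(\bar ff')$. For every bounded measurable $\phi\ge0$,
\[
 \int\phi|j|\,dx\le2\|\phi f\|_{L^2}D(f)^{1/2},\qquad \|j\|_{L^2}\le2\|f\|_{L^\infty}D(f)^{1/2}.
\]
\end{lemma}

\begin{proof}
Almost everywhere on $\{f\ne0\}$ we have $|f'|^2=(|f|')^2+j^2/(4|f|^2)$. Since $|f|\in\cH$,
\[
 \int_{\{f\ne0\}}\frac{j^2}{4|f|^2}\,dx=D(f)-D(|f|)\le D(f).
\]
Both bounds follow, the first by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The linearized operators and the distance to $\cG$}\label{seclin}

Let $P$ be either $Q_{\omega,\gamma}$, in case (H) and with all functions even, or $Q_{\omega,0}$, with $\gamma$ replaced by $0$. Set
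\[
 L^+=-\Delta_\gamma+\omega-pP^{p-1},\qquad L^-=-\Delta_\gamma+\omega-P^{p-1}.
\]
We quote two facts from \cite[Section 2.5]{GIh} and, for $\gamma=0$, from \cite{We,CFR}.
\begin{itemize}
\item[(L1)] $L^-\ge0$. If $h=h_1+ih_2$ satisfies $\int P^ph_1=\int Ph_2=0$, and also $\int P'h_1=0$ when $\gamma=0$, then $\langle L^+h_1,h_1\rangle+\langle L^-h_2,h_2\rangle\ge c\|h\|_{H^1}^2$.
\item[(L2)] There are $\lambda>0$ and nonzero real even $\cY_1,\cY_2\in H^1$ with $L^+\cY_1=\lambda\cY_2$ and $L^-\cY_2=-\lambda\cY_1$.
\end{itemize}

\begin{lemma}\label{stab}
If $f\in\cH_\eps$ and $d(f)$ is sufficiently small, then $\dist_{H^1}(f,\cG)\le Cd(f)$.
\end{lemma}

\begin{proof}
For even $f$, let $Tf$ equal $f$ on $[0,\infty)$ and $f(0)e^{\sqrt\omega x}$ on $(-\infty,0)$. Then $2N(Tf)=N(f)+c_\omega|f(0)|^{p+1}$ with $c_\omega=\kappa/\sqrt\omega$, and
\begin{equation}\label{reflect}
\begin{split}
 0\le2D_0(Tf)={}&\|f\|^2+(2\sqrt\omega-|\gamma|)|f(0)|^2\\
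 &-(2A_0)^{1-\kappa}\bigl(N(f)+c_\omega|f(0)|^{p+1}\bigr)^\kappa .
\end{split}
\end{equation}

\textbf{Claim.} In case (H), and also for $\gamma=0$, the distance from $g$ to the orbit of $P$ is at most $C(D(g)^{1/2}+|\mu(g)|)$ when this quantity is small. The orbit is taken under phase rotations and, for $\gamma=0$, translations.

We follow the method of Bianchi and Egnell \cite{BE}. First, if $D(g_n)\to0$ and $\mu(g_n)\to0$, then $g_n$ approaches the orbit. For $\gamma=0$ this is classical concentration compactness \cite{Caz}. In case (H), pass to a subsequence with $g_n\rightharpoonup g$. Then $(g_n-g)(0)\to0$. Apply \eqref{D} to $g$ and \eqref{reflect} to $g_n-g$. With the Brezis--Lieb lemma this gives
\[
 A=\|g\|^2+\lim\|g_n-g\|^2\ge A^{1-\kappa}N(g)^\kappa+(2A_0)^{1-\kappa}(A-N(g))^\kappa .
\]
Since $2A_0>A$ and $\kappa<1$, we must have $N(g)=A$. Hence $g_n\to g$ strongly, and $g\in\cG$ by \eqref{equality}.

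Near the orbit, the implicit function theorem lets us write $g=(1+b)P+h$ after a symmetry, with $b\in\R$ and $h$ small and $h$ as in (L1). Taylor expansion, \eqref{DS} and (L1) give
\begin{gather*}
 \mu(g)=-(p+1)Ab+O(b^2+\|h\|_{H^1}^2),\\
 \tfrac12D(g)\ge S(g)-m\ge c\|h\|_{H^1}^2-Cb^2 .
\end{gather*}
Thus $|b|+\|h\|_{H^1}\le C(D(g)^{1/2}+|\mu(g)|)$, which proves the claim.

By \eqref{bounds}, the claim settles case (H). It also settles case (G), where $D_0\le D$ and $\mu_0=\mu$. In case (L) we have $A=2A_0$ and $2\sqrt\omega\le|\gamma|$, so \eqref{reflect} yields
\[
 D_0(Tf)+|f(0)|^{p+1}\le CD(f),\qquad |\mu_0(Tf)|\le Cd(f).
\]
Hence $Tf$ is within $Cd(f)$ of some $e^{i\theta}\tau_yQ_{\omega,0}$. As $Tf$ is uniformly small on $(-\infty,0]$, we have $y>0$. Restricting to $[0,\infty)$ finishes the proof.
\end{proof}

\subsection{Strichartz estimates and profile decomposition}

Let $a=2(p^2-1)/(p+3)$ and
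\[
 Z(I)=L^a(I;L^{p+1}),\qquad W(I)=L^{a/p}(I;L^{(p+1)/p}).
\]
The propagator $e^{it\Delta_\gamma}$ maps $H^1$ to $Z(\R)$, and the Duhamel integral maps $W$ to $Z$. We use the following standard tools from \cite[Sections 2 and 3]{BV} and \cite[Section 3]{II}. The first also holds for $\gamma=0$.

\begin{itemize}
\item[(S1)] A solution scatters in positive time if and only if $\|u\|_{Z(0,T_+)}<\infty$, and then $N(u(t))\to0$. Small data satisfy $\|u\|_{Z(\R)}\le C\|u_0\|_{H^1}$. Every $\phi\in H^1$ is the scattering state of a solution defined near $t=+\infty$, and of one defined near $t=-\infty$.
\item[(S2)] For each $B$ there are $\eps_B,C_B>0$ with the following property. If $u_0\in H^1$, $v\in C([0,\infty);H^1)$, $\|v\|_{Z(0,\infty)}\le B$, and
\[
 \Bigl\|v-e^{it\Delta_\gamma}u_0-i\int_0^te^{i(t-s)\Delta_\gamma}|v|^{p-1}v\,ds\Bigr\|_{Z(0,\infty)}\le\eps_B,
\]
then $\|u\|_{Z(0,T_+)}\le C_B$.
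\item[(S3)] If $\phi\in H^1$ and $|x_n|\to\infty$, then $e^{it\Delta_\gamma}\tau_{x_n}\phi-\tau_{x_n}e^{it\partial_x^2}\phi\to0$ in $Z(\R)$. By Minkowski's inequality and density, the same holds for the Duhamel integrals of a fixed element of $W(\R)$, uniformly in the initial time.
\item[(S4)] A bounded sequence in $\cH$ has a subsequence such that, for every $J$, $f_n=\sum_{k=1}^J\phi_n^k+w_n^J$ with all terms in $\cH$. Here $\phi_n^k=e^{-it_n^k\Delta_\gamma}\varphi_n^k$, where $t_n^k\equiv0$ or $t_n^k\to\pm\infty$, and $\varphi_n^k$ has one of the forms
\begin{itemize}
\item[(a)] $\phi^k\in\cH$, in which case we put $x_n^k=0$;
\item[(b)] $\phi^k(x-x_n^k)$ with $|x_n^k|\to\infty$, in case (G);
\item[(c)] $\phi^k(x-x_n^k)+\phi^k(-x-x_n^k)$ with $x_n^k\to\infty$, in cases (L) and (H).
\end{itemize}
The centers $(t_n^k,x_n^k)$, together with the mirror centers $(t_n^k,-x_n^k)$ in (c), move apart from each other. Both $\|f_n\|^2$ and $N(f_n)$ equal the sum of their values on the terms, up to $o(1)$. Finally, $\limsup_n\|e^{it\Delta_\gamma}w_n^J\|_{Z(\R)}\to0$ as $J\to\infty$.
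\end{itemize}

We also need scattering for the equation without potential.

\begin{itemize}
\item[(S5)] \cite{FXC,AN,CFR} A solution with $\gamma=0$, $S_{\omega,0}\le n_{\omega,0}$ and $K_0>0$ is global and scatters in at least one time direction. It scatters in both if $S_{\omega,0}<n_{\omega,0}$.
\end{itemize}

\section{Virial inequalities with a moving weight}\label{sec3}

Let $R\ge e$ be a parameter and put $\eta=1/\log R$. Until Proposition \ref{main}, constants do not depend on $R$.

\subsection{The weight}

For $f\in H^1$ let $F_f(x)=\int_{-x}^x|f|^2\,dy$, which is an odd function. We include the proof of the next lemma for completeness; the construction and the argument come from \cite[Section 2]{Y} and \cite[Section 2]{LY}.

\begin{lemma}\label{weight}
To each $f\in H^1$ one can assign an odd function $\psi_f\in C^1(\R)$ such that, with $\chi_f=1-\psi_f'$, the following hold.
\begin{enumerate}
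\item $|\psi_f|\le R^2M(f)$, $0\le\chi_f\le1$, and $\chi_f=0$ on $\{|f|^2\ge1/R\}$.
\item $\chi_f'\in L^2$ and $\|f\chi_f'\|_{L^2}\le C\eta\|f'\|_{L^2}$.
\item If $F_f-F_g\in L^2$, then
\[
 \|\psi_f-\psi_g\|_{L^2}\le R^2\|F_f-F_g\|_{L^2},\qquad \int(\psi_f-\psi_g)(F_f-F_g)\,dx\ge0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=F_f$, $\varrho=F'=|f(x)|^2+|f(-x)|^2$ and $v=\sqrt\varrho$. Then $\|v'\|_{L^2}^2\le2\|f'\|_{L^2}^2$. Define
\[
 \varrho_r(x)=\int_0^12(1-s)\varrho(x+sr)\,ds,\qquad\varrho^*=\sup_{r\ne0}\varrho_r\ge\varrho .
\]
The function $\varrho^*$ is continuous, $\varrho^*\le2\HL\varrho$, and $|\tau_h\varrho^*-\varrho^*|\le2\HL(\tau_h\varrho-\varrho)$. Hence $\varrho^*\in H^1$. We claim that
\begin{equation}\label{maximal}
 |(\varrho^*)'|\le4\sqrt{\varrho^*}\,\HL v'\quad\text{a.e.}
\end{equation}
On $\{\varrho^*=\varrho\}$ this follows from $(\varrho^*)'=2vv'$ a.e. Let $x$ be a point of differentiability with $\varrho^*(x)>\varrho(x)$. The supremum is attained at some $r\neq0$. With $y=x+r$ fixed, the function
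\[
 z\mapsto\varrho_{y-z}(z)=\frac2{(y-z)^2}\int_z^y(y-\xi)\varrho(\xi)\,d\xi
\]
touches $\varrho^*$ from below at $z=x$. Therefore $(\varrho^*)'(x)=\frac2r(\varrho^*(x)-\varrho(x))$. Also $\sqrt{\varrho^*(x)}$ is at most the maximum of $v$ between $x$ and $y$, so $\sqrt{\varrho^*(x)}-v(x)\le|r|\HL v'(x)$. This proves \eqref{maximal}.

For $\theta>0$, let $\Gamma(x)=\theta^{-1}\int_0^xF\,dy-x^2/2$ and let $\widehat\Gamma$ be its least concave majorant. Since
\[
 \Gamma(x+r)-\Gamma(x)-r\Gamma'(x)=\frac{r^2}2\Bigl(\frac{\varrho_r(x)}\theta-1\Bigr),
\]
the set $\{\widehat\Gamma>\Gamma\}$ is the bounded open set $\{\varrho^*>\theta\}$. The majorant is affine on each component of this set and tangent to $\Gamma$ at every other point. So $g_\theta=x+\widehat\Gamma'$ is odd and Lipschitz, it equals $F/\theta$ on $\{\varrho^*\le\theta\}$, and
\[
 g_\theta'=1\ \text{ on }\{\varrho^*>\theta\},\qquad g_\theta'=\varrho/\theta\ \text{ a.e. on }\{\varrho^*\le\theta\}.
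\]
In particular $0\le g_\theta'\le1$ and $|g_\theta|\le M(f)/\theta$. Let $\widetilde F$, $\widetilde g_\theta$ come from a second function, with $F-\widetilde F\in L^2$. Since $g_\theta-F/\theta=(\widehat\Gamma-\Gamma)'$, integration by parts gives
\[
 \int(g_\theta-F/\theta)(g_\theta-\widetilde g_\theta)\,dx=-\int(\widehat\Gamma-\Gamma)(1-\widetilde g_\theta')\,dx\le0 .
\]
Adding the same inequality with the roles exchanged, we get
\begin{equation}\label{monotone}
 \|g_\theta-\widetilde g_\theta\|_{L^2}^2\le\frac1\theta\int(F-\widetilde F)(g_\theta-\widetilde g_\theta)\,dx .
\end{equation}

Now set $\psi_f=\eta\int_{R^{-2}}^{R^{-1}}g_\theta\,d\theta/\theta$. This is an average of the $g_\theta$, so \eqref{monotone} gives (3). With $\sigma=\min\{\max\{\varrho^*,R^{-2}\},R^{-1}\}$ we have
\[
 \chi_f=\eta\int_\sigma^{1/R}\Bigl(1-\frac\varrho\theta\Bigr)\frac{d\theta}\theta,\qquad
 \chi_f'=-\eta\Bigl(1-\frac\varrho\sigma\Bigr)\frac{\sigma'}\sigma-\eta\Bigl(\frac1\sigma-R\Bigr)\varrho' .
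\]
Part (1) follows. By \eqref{maximal}, $|\chi_f'|\le6\eta\max\{\varrho^*,R^{-2}\}^{-1/2}\HL v'$. Since $|f|^2\le\varrho^*$, the maximal inequality gives (2).
\end{proof}

\subsection{The virial identity}

Let $u$ be a solution and $j=2\im(\bar u\,\partial_xu)$. Then $j$ is continuous in time with values in $L^1\cap L^2$, and $\partial_t|u|^2+\partial_xj=0$. Define
\[
 V(t)=\int\psi_{u(t)}(x)\,j(t,x)\,dx .
\]
For $f\in H^1$ and $\chi=\chi_f$, let
\[
 \cE(f)=\int\Bigl(4\chi|f'|^2+\chi'(|f|^2)'-\frac{2(p-1)}{p+1}\chi|f|^{p+1}\Bigr)dx+2|\gamma|\chi(0)|f(0)|^2 .
\]

\begin{lemma}\label{virial}
The function $V$ is locally Lipschitz, and for almost every $t$,
\[
 -2R^2\|j\|_{L^2}^2\le V'-\bigl(4K(u)-\cE(u)\bigr)\le0 .
\]
\end{lemma}

\begin{proof}
For a fixed odd $\psi\in C_c^\infty$ which is linear near the origin, the localized virial identity (see \cite{BV,II} and \cite[Section 2.3]{GIh}) reads
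\begin{align*}
 \frac d{dt}\int\psi j\,dx={}&\int\Bigl(4\psi'|\partial_xu|^2+\psi''\partial_x|u|^2-\frac{2(p-1)}{p+1}\psi'|u|^{p+1}\Bigr)dx\\
 &+2|\gamma|\psi'(0)|u(t,0)|^2 .
\end{align*}
Passing to the limit in its time-integrated form, we extend it to all bounded odd $\psi$ with $\psi'\in H^1$. This includes $\psi(t):=\psi_{u(t)}$ for each frozen $t$, because $\psi(t)$ is bounded and nondecreasing with $\psi(t)'\le1$ and $\psi(t)''\in L^2$.

Let $j^o(t,x)=j(t,x)-j(t,-x)$. The continuity equation gives
\[
 F_{u(t+h)}-F_{u(t)}=-\int_t^{t+h}j^o(s)\,ds\quad\text{in }L^2 .
\]
By Lemma \ref{weight}(3), $\|\psi(t+h)-\psi(t)\|_{L^2}=O(h)$. Since the weights are odd,
\[
 V(t+h)-V(t)=\int\psi(t)\bigl(j(t+h)-j(t)\bigr)dx+\frac12\int\bigl(\psi(t+h)-\psi(t)\bigr)j^o(t+h)\,dx .
\]
In particular $V$ is continuous. Let $h\downarrow0$. The first term is $h(4K(u(t))-\cE(u(t)))+o(h)$. In the second term we may replace $j^o(t+h)$ by $-h^{-1}(F_{u(t+h)}-F_{u(t)})$ at a cost of $o(h)$. By Lemma \ref{weight}(3), that term then lies between $-\frac12hR^2\|j^o(t)\|_{L^2}^2+o(h)$ and $o(h)$. So the right Dini derivatives of $V$ obey the stated bounds at every $t$. These bounds are locally bounded, and the lemma follows.
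\end{proof}

\subsection{Estimate of the error term}

\begin{lemma}\label{error}
Let $f\in\cH_\eps$ and $d=d(f)$. Then
\begin{equation}\label{far}
 \cE(f)\ge-C\eta(1+|\mu(f)|).
\end{equation}
If $|\mu(f)|\le A$, then
\begin{equation}\label{near}
 |\cE(f)|\le C(\eta+d)\,d .
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=\psi_f$ and $\chi=\chi_f$. Lemma \ref{weight} gives
\begin{equation}\label{small}
 \|f\chi'\|_{L^2}\le C\eta\|f\|,\qquad\int_{\{\chi\ne0\}}|f|^{p+1}dx\le R^{-\frac{p-1}2}M(f).
\end{equation}
The first and last terms of $\cE(f)$ are nonnegative, so \eqref{far} follows from \eqref{small} and \eqref{bounds}. From now on let $|\mu(f)|\le A$, so that $\|f\|\le C$.

\textbf{Step 1.} We show that
\begin{equation}\label{outside}
 \|\chi f'\|_{L^2}^2+\chi(0)^2|f(0)|^2\le C(\eta+d)^2 .
\end{equation}
Since $\chi$ is even, $f\cos\chi$ and $f\sin\chi$ belong to $\cH$, and
\[
 \|f\sin\chi\|^2+\|f\cos\chi\|^2=\|f\|^2+\|f\chi'\|_{L^2}^2 .
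\]
Apply \eqref{D} to $f\cos\chi$, and use \eqref{small}, \eqref{bounds} and the subadditivity of $s\mapsto s^\kappa$:
\[
 \|f\sin\chi\|^2\le D(f)+\|f\chi'\|_{L^2}^2+A^{1-\kappa}\bigl(N(f)-N(f\cos\chi)\bigr)^\kappa\le C(d^2+\eta^2).
\]
As $\chi\le2\sin\chi$, this and \eqref{small} give \eqref{outside}.

\textbf{Step 2.} For $|s|\le1/2$, the map $X_s(x)=x+s(x-\psi(x))$ is an odd $C^1$ diffeomorphism of $\R$ with $X_s'=1+s\chi$. Define $f_s\in\cH$ by
\[
 f_s\circ X_s=(1+s\chi)^{-1/2}f .
\]
A change of variables gives $M(f_s)=M(f)$, $|f_s(0)|^2=(1+s\chi(0))^{-1}|f(0)|^2$, and
\begin{gather*}
 \|f_s'\|_{L^2}^2=\int\frac1{(1+s\chi)^2}\Bigl|f'-\frac{s\chi'f}{2(1+s\chi)}\Bigr|^2dx,\\
 N(f_s)=\int(1+s\chi)^{-\frac{p-1}2}|f|^{p+1}dx .
\end{gather*}
Expand in $s$. The linear term of $S(f_s)$ is $-s\cE(f)/4$. The remainder is at most
\[
 Cs^2\Bigl(\|\chi f'\|_{L^2}^2+\|f\chi'\|_{L^2}^2+\chi(0)^2|f(0)|^2+\int\chi^2|f|^{p+1}dx\Bigr).
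\]
By \eqref{small} and \eqref{outside},
\[
 S(f_s)\le m+\eps^2-\frac s4\cE(f)+Cs^2(\eta+d)^2,\qquad|\mu(f_s)|\le|\mu(f)|+C|s|\eta .
\]
On the other hand, \eqref{D} and \eqref{DS} give $0\le2(S(f_s)-m)+C\mu(f_s)^2$. Therefore
\[
 s\,\cE(f)\le Cd^2+Cs^2(\eta+d)^2\qquad(|s|\le1/2).
\]
Taking $s=\pm d/(2(\eta+d))$, or letting $s\to0$ if $d=0$, we obtain \eqref{near}.
\end{proof}

We now fix $R$. Along a solution we write $\mu(t)=\mu(u(t))$.

\begin{proposition}\label{main}
There are $R$, $\nu\in(0,A/2]$ and $C_1$ such that, for $0\le\eps\le1$, every solution in $\cH_\eps$ satisfies
\begin{align}
 V'&\le c_0\mu&&\text{a.e. on }\{\mu<-C_0\eps\},\label{Vminus}\\
 V'&\ge c_0\mu&&\text{a.e. on }\{C_0\eps<\mu\le\nu\},\label{Vplus}\\
 |V|+|\mu'|&\le C_1(|\mu|+\eps)&&\text{on }\{|\mu|\le A\},\label{Vsize}\\
 V^2&\le C_1M(u)^3(|\mu|+\eps)&&\text{for all }t.\label{Vsquare}
\end{align}
\end{proposition}

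\begin{proof}
If $|\mu|>C_0\eps$, then $d(u)\le2|\mu|$. By \eqref{near}, we can fix $\nu_0\in(0,A/2]$ so that, for all large $R$, $|\cE(u)|\le c_0|\mu|$ when $C_0\eps<|\mu|\le\nu_0$. By \eqref{far}, we can then fix $R$ so large that also $-\cE(u)\le c_0|\mu|$ when $\mu\le-\nu_0$. Lemmas \ref{Kmu} and \ref{virial} give \eqref{Vminus}.

For $C_0\eps<\mu\le\nu_0$, Lemma \ref{current} and \eqref{bounds} give $\|j\|_{L^2}\le C\mu$. Hence $V'\ge3c_0\mu-CR^2\mu^2$, and \eqref{Vplus} holds for small $\nu\le\nu_0$.

Finally, Lemmas \ref{weight} and \ref{current} give $|V|\le2R^2M(u)^{3/2}D(u)^{1/2}$. The continuity equation gives
\[
 \mu'=-\frac{p+1}2\int\partial_x(|u|^{p-1})\,j\,dx,\qquad\text{so}\qquad|\mu'|\le C\|u\|^{p}D(u)^{1/2}.
\]
Now \eqref{Vsize} and \eqref{Vsquare} follow from \eqref{bounds}.
\end{proof}

Put $C_2=C_1(C_0+1)$. From now on $C_0\eps<\nu$, so that
\begin{equation}\label{inner}
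 |\mu(t)|\le C_0\eps\quad\Longrightarrow\quad|V(t)|\le C_2\eps .
\end{equation}

\section{Blow-up on and below the threshold}\label{sec4}

\begin{lemma}\label{blow}
Let $\eps\ge0$ and let $u$ be a solution in $\cH_\eps$. If $\mu(t_0)<-C_0\eps$ and $V(t_0)<-C_2\eps$, then $\mu<-C_0\eps$ on $[t_0,T_+)$ and $T_+<\infty$.
\end{lemma}

\begin{proof}
By \eqref{Vminus}, $V$ decreases as long as $\mu<-C_0\eps$. By \eqref{inner}, $\mu$ therefore cannot reach $-C_0\eps$. Then \eqref{Vminus} and \eqref{Vsquare} give $V'\le-cM(u)^{-3}V^2$ on $[t_0,T_+)$. Since $V(t_0)<0$, this interval is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\eps=0$. By Lemma \ref{Kmu}, $\mu(0)<0$. By \eqref{Vsize} and Gronwall's inequality, $\mu(t)<0$ throughout the lifespan. Suppose that $u$ does not blow up in both directions. After time reversal we may assume $T_+=\infty$. Lemma \ref{blow} then shows that $V\ge0$. Hence \eqref{Vminus} and \eqref{bounds} give
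\begin{equation}\label{integrable}
 \int_0^\infty D(u(t))^{1/2}dt\le C\int_0^\infty|\mu(t)|\,dt\le CV(0)<\infty .
\end{equation}
For a bounded Lipschitz function $\phi\ge0$, Lemma \ref{current} gives
\[
 \Bigl|\frac d{dt}\|\phi u\|_{L^2}^2\Bigr|\le2\|\phi'\|_{L^\infty}\int\phi|j|\,dx\le4\|\phi'\|_{L^\infty}\|\phi u\|_{L^2}D(u)^{1/2}.
\]
So there is a constant $C_u$, depending on $u$ but not on $\phi$, such that
\begin{equation}\label{transport}
 \bigl|\|\phi u(t)\|_{L^2}-\|\phi u_0\|_{L^2}\bigr|\le C_u\|\phi'\|_{L^\infty}\qquad(t\ge0).
\end{equation}
With $\phi=\min\{|x|/k,1\}$ this shows that $\sup_{t\ge0}\|u(t)\|_{L^2(|x|>k)}\to0$ as $k\to\infty$.

By \eqref{integrable} there are $t_n\to\infty$ with $\mu(t_n)\to0$. Then $u(t_n)$ is bounded in $H^1$ and $D(u(t_n))\to0$, and \eqref{DS} gives $S(u)=m$. A subsequence converges to some $f$ weakly in $H^1$. By the uniform decay just proved, it converges strongly in $L^2\cap L^{p+1}$. Thus $\mu(f)=0$ and $D(f)=0$. By \eqref{equality}, we are in case (H) and $f=e^{i\theta}Q_{\omega,\gamma}$. In particular $u$ has the mass and energy of $Q_{\omega,\gamma}$.

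It remains to identify $u$. As in \cite{GIg,GIh}, we deduce finite variance from convergence to the ground state. Use \eqref{transport} with $\phi=\min\{|x|,k\}$ and $t=t_n$. Letting $n\to\infty$ and then $k\to\infty$, we get
\[
 \|xu_0\|_{L^2}\le\|xQ_{\omega,\gamma}\|_{L^2}+C_u<\infty .
\]
Theorem \ref{known}(3), that is, \cite[Theorem 1.6(3)]{GIh}, now gives $u=U^+$ up to symmetry.
\end{proof}

\section{Global dynamics above the threshold}\label{sec5}

\subsection{Scattering away from the ground states}

Let $\nu$ be as in Proposition \ref{main}.

\begin{proposition}\label{compact}
There are $\eps_1,B>0$ such that every solution in $\cH_{\eps_1}$ with $\mu(t_0)\ge\nu$ satisfies
\[
 \min\{\|u\|_{Z(T_-,t_0)},\|u\|_{Z(t_0,T_+)}\}\le B .
\]
\end{proposition}

\begin{proof}
Otherwise there are solutions $u_n$ with data $f_n\in\cH_{1/n}$ and $N(f_n)\le A-\nu$, whose $Z$ norms tend to infinity in both directions. The data are bounded in $H^1$, so (S4) applies. For fixed $J$ and large $n$, each term $g$ of the decomposition has $N(g)<A$. By \eqref{D}, $N(g)\le\|g\|^2$, and so $S(g)\ge\frac{1-\kappa}2\|g\|^2$. Hence the limits $s_k=\lim_nS(\phi_n^k)$ satisfy
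\[
 s_k>0\ \text{ if }\phi^k\neq0,\qquad\sum_ks_k\le m,\qquad\sum_k\|\phi^k\|_{H^1}^2<\infty .
\]

Let $U^k$ solve \eqref{NLS} for a profile of type (a), and the equation with $\gamma=0$ for types (b) and (c). We require $U^k(0)=\phi^k$ if $t_n^k\equiv0$. If $t_n^k\to\pm\infty$, we require that $U^k$ have scattering state $\phi^k$ at $t=\mp\infty$. For its own equation, $U^k$ has action $s_k$ in types (a) and (b), and $s_k/2$ in type (c). Recall that $m=n_{\omega,0}$ in case (G) and $m\le2n_{\omega,0}$ in the even cases. So $U^k$ lies on or below the threshold of its own equation, and strictly below it if there are at least two nonzero profiles.

Moreover, at $t=0$ or for $t$ near $\mp\infty$, we have $N(U^k(t))<A$ in type (a) and $N(U^k(t))<A_0$ in types (b) and (c). By Lemma \ref{Kmu}, the virial functional of each nonzero $U^k$ is positive. Thus Theorem \ref{known}(1) and (S5) apply.

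If there are at least two nonzero profiles, every $U^k$ belongs to $Z(\R)$. Suppose there is exactly one, say $\phi^1$. If $t_n^1\equiv0$, then $U^1$ scatters in some direction, and after time reversal we may assume $U^1\in Z(0,\infty)$. If $|t_n^1|\to\infty$, after time reversal we may assume $t_n^1\to-\infty$, and again $U^1\in Z(0,\infty)$.

Let $v_n^k(t,x)=U^k(t-t_n^k,x-x_n^k)$, with its mirror image added in type (c). In all cases $v_n^k$ is bounded in $Z(0,\infty)$. By the integral equation for $U^k$, the Strichartz estimates and (S3), $v_n^k$ solves the integral form of \eqref{NLS} with data $\phi_n^k$, up to an error that tends to zero in $Z(0,\infty)$.

Let $v_n=\sum_{k\le J}v_n^k$. Approximate each $U^k$ in $Z$ by compactly supported functions. Since the centers move apart, all cross terms vanish in the limit, and so
\begin{gather*}
 \limsup_n\|v_n\|_{Z(0,\infty)}^2\le2\sum_k\sup_n\|U^k\|_{Z(-t_n^k,\infty)}^2,\\
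 \Bigl\||v_n|^{p-1}v_n-\sum_{k\le J}|v_n^k|^{p-1}v_n^k\Bigr\|_{W(0,\infty)}\to0 .
\end{gather*}
The first bound is finite by the small data estimate in (S1), and it does not depend on $J$. Taking $J$ and then $n$ large, we can apply (S2) to $v_n$ and $f_n$. This also covers the case of no nonzero profile, with $v_n=0$. We conclude that $u_n$ is bounded in $Z(0,\infty)$, a contradiction.
\end{proof}

\subsection{Ejection and the one-pass theorem}

Let $C_3=C_0+6C_1C_2/c_0$. By \eqref{Vsize},
\begin{equation}\label{speed}
 |\mu'|\le2C_1|\mu|\quad\text{when }C_0\eps\le|\mu|\le\nu .
\end{equation}
Suppose that on an interval $I$ the function $\mu$ stays in $[C_0\eps,\nu]$ and takes both end values. Then $|I|\ge(2C_1)^{-1}\log(\nu/(C_0\eps))$, and $N(u)\ge A/2$ on $I$. So we can fix $\eps_*\le\eps_1$, with $C_3\eps_*<\nu$, such that for $0<\eps\le\eps_*$ every such interval satisfies
\begin{equation}\label{cost}
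 \|u\|_{Z(I)}>B .
\end{equation}

\begin{proposition}\label{onepass}
Let $0<\eps\le\eps_*$ and let $u$ be a solution in $\cH_\eps$. Suppose that $t_1<t_2$, $|\mu(t_1)|\le C_0\eps$ and $|\mu(t_2)|\ge C_3\eps$. Then $|\mu|>C_0\eps$ on $[t_2,T_+)$. In positive time, $u$ blows up if $\mu(t_2)<0$ and scatters if $\mu(t_2)>0$.
\end{proposition}

\begin{proof}
Replace $t_1$ by the last time before $t_2$ at which $|\mu|=C_0\eps$. Then replace $t_2$ by the first time after $t_1$ at which $|\mu|=C_3\eps$. This does not change the sign $\sigma$ of $\mu(t_2)$. By \eqref{Vminus}, \eqref{Vplus} and \eqref{speed},
\[
 \sigma V'\ge c_0|\mu|\ge\frac{c_0}{2C_1}|\mu'|\quad\text{a.e. on }(t_1,t_2).
\]
Together with \eqref{inner}, this gives
\[
 \sigma V(t_2)\ge-C_2\eps+\frac{c_0}{2C_1}(C_3-C_0)\eps=2C_2\eps .
\]
If $\sigma=-1$, Lemma \ref{blow} finishes the proof.

Let $\sigma=1$. While $C_0\eps<\mu<\nu$, the solution is bounded in $H^1$, the function $V$ is bounded, and $V'\ge c_0C_0\eps$. So $\mu$ leaves this range at a first time $t_3>t_2$. Since $V(t_3)>C_2\eps$, \eqref{inner} forces $\mu(t_3)=\nu$. By \eqref{cost}, $\|u\|_{Z(t_1,t_3)}>B$. Proposition \ref{compact} then gives $\|u\|_{Z(t_3,T_+)}\le B$. Hence $u$ scatters, and by \eqref{cost} $\mu$ never returns to $C_0\eps$.
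\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

\subsubsection{The trichotomy}

Let $u$ be a solution in $\cH_\eps$ with $T_+=\infty$ which does not scatter in positive time. We claim that $|\mu(t_1)|\le C_0\eps$ for some $t_1\ge0$. If not, one of the following holds.

\begin{itemize}
\item $\mu<-C_0\eps$ on $[0,\infty)$. Then $V\to-\infty$ by \eqref{Vminus}, and Lemma \ref{blow} gives $T_+<\infty$.
\item $\mu>C_0\eps$ on $[0,\infty)$. For large $t$, both $\|u\|_{Z(0,t)}$ and $\|u\|_{Z(t,\infty)}$ exceed $B$. So $\mu(t)<\nu$ by Proposition \ref{compact}. Then $V\to\infty$ by \eqref{Vplus}, contrary to \eqref{Vsize}.
\end{itemize}

Both are impossible, which proves the claim. By Proposition \ref{onepass}, $|\mu(t)|<C_3\eps$ for all $t\ge t_1$. After decreasing $\eps_*$, Lemma \ref{stab} gives $\dist_{H^1}(u(t),\cG)\le C_*\eps$ for $t\ge t_1$. Since $N$ is bounded below on $\cG$, the three behaviors exclude each other when $\eps_*$ is small. Negative time is covered by time reversal.

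\subsubsection{The nine sets are nonempty}

It suffices to treat small $\eps$. In case (H), let $P=Q_{\omega,\gamma}$ and call \eqref{NLS} the reference equation. In cases (G) and (L), let $P=Q_{\omega,0}$ and take the equation with $\gamma=0$ as the reference equation. Put $\ell=2$ in case (L) and $\ell=1$ otherwise. Then $A=\ell N(P)$, and $m$ is $\ell$ times the action of $P$ for the reference equation.

The functions in (L2) satisfy
\[
 \langle L^+\cY_1,\cY_1\rangle=\lambda\int\cY_1\cY_2\,dx=-\langle L^-\cY_2,\cY_2\rangle\le0 .
\]
By (L1), $\int P^p\cY_1\ne0$. Normalize them so that $\ell(p+1)\int P^p\cY_1=-1$, and set $\cY_\pm=\cY_1\pm i\cY_2$. The functions $e^{\mp\lambda t}\cY_\pm$ solve the equation linearized about $e^{i\omega t}P$, in the rotating frame.

For $(\alpha,\beta)\in\Omega=[-1,1]^2$ and small $s>0$, let $w$ solve the reference equation with
\[
 w(0)=P+s(\alpha\cY_++\beta\cY_-).
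\]
Since $P$ is a critical point, $\ell$ times the action of $w$ is at most $m+C_4s^2$. The nonlinearity is $C^2$ on $H^1$. So for each fixed $T$ and small $s$, $w$ exists on $[-T,T]$ and agrees there with its linearization up to $O_T(s^2)$ in $H^1$. Thus
\[
 A-\ell N(w(t))=s(\alpha e^{-\lambda t}+\beta e^{\lambda t})+O_T(s^2)\qquad(|t|\le T).
\]
Fix $\Lambda\ge3$ with $\Lambda^2>C_4$, and then $T$ with $e^{\lambda T}>C_3\Lambda+2$. Let $\eps=\Lambda s$ with $s$ small. We claim that there are solutions $u$ of \eqref{NLS} on $[-T,T]$, with data in $\cH_\eps$ depending continuously on $(\alpha,\beta)\in\Omega$, such that
\begin{equation}\label{square}
 \begin{gathered}
 |\mu(0)|<C_0\eps,\\
 \beta\mu(T)>C_3\eps\ \text{ if }|\beta|=1,\qquad\alpha\mu(-T)>C_3\eps\ \text{ if }|\alpha|=1 .
 \end{gathered}
\end{equation}

In case (H), take $u=w$. In the other cases, choose a smooth function $\zeta$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. Set
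\[
 \widetilde u(t,x)=\zeta(x/y)\,w(t,x-y)\ \text{ in (G)},\qquad
 \widetilde u(t,x)=\zeta(|x|/y)\,w(t,|x|-y)\ \text{ in (L)},
\]
and let $u$ have data $\widetilde u(0)$. The functions $w(t)$ form a compact subset of $H^1$, so the following limits as $y\to\infty$ are uniform for $|t|\le T$ and $(\alpha,\beta)\in\Omega$. We have $S(u)\to\ell S_{\omega,0}(w)$ and $N(\widetilde u(t))\to\ell N(w(t))$. Since $\widetilde u$ vanishes near the origin, it solves \eqref{NLS} up to an error that tends to zero in $L^2$.

As long as $N(u)\le2A$, the solution $u$ is bounded in $H^1$ by \eqref{bounds}. Gronwall's inequality then gives $\|u-\widetilde u\|_{L^2}\to0$, and interpolation gives $N(u)-N(\widetilde u)\to0$. By continuity, this holds on all of $[-T,T]$. Fixing $y$ large proves the claim.

Let $\mathcal S_+$ and $\mathcal B_+$ be the sets of $(\alpha,\beta)\in\Omega$ for which $u$ scatters and blows up, respectively, in positive time. Scattering implies $\mu\to A$, and blow-up implies $\mu\to-\infty$. By Proposition \ref{onepass}, $\mathcal S_+$ is therefore the set where $\mu(t)>C_3\eps$ for some $t>0$. Likewise $\mathcal B_+$ is the set where $\mu(t)<-C_3\eps$ for some $t>0$. By continuous dependence, both sets are open in $\Omega$. By \eqref{square}, they contain the sides $\beta=1$ and $\beta=-1$, respectively.

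The continuous function
\[
 \Phi_+=\dist(\cdot,\Omega\setminus\mathcal S_+)-\dist(\cdot,\Omega\setminus\mathcal B_+)
\]
is positive, negative or zero according as $u$ scatters, blows up or is trapped in positive time. Define $\Phi_-$ in the same way for negative time. For some $b>0$ we have $\beta\Phi_+\ge b$ on $\{|\beta|=1\}$ and $\alpha\Phi_-\ge b$ on $\{|\alpha|=1\}$. By the Poincar\'e--Miranda theorem, $(\Phi_-,\Phi_+)$ takes every value in $\{-b,0,b\}^2$. These values give the nine combinations. \qed

\begin{thebibliography}{99}

\bibitem{AN} T. Akahori and H. Nawa, \emph{Blowup and scattering problems for the nonlinear Schr\"odinger equations}, Kyoto J. Math. 53 (2013).

\bibitem{AI} A. H. Ardila and T. Inui, \emph{Threshold scattering for the focusing NLS with a repulsive Dirac delta potential}, J. Differential Equations 313 (2022).

\bibitem{Ba} V. Banica, \emph{Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004).

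\bibitem{BV} V. Banica and N. Visciglia, \emph{Scattering for NLS with a delta potential}, J. Differential Equations 260 (2016); arXiv:1504.02640.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991).

\bibitem{CFR} L. Campos, L. G. Farah and S. Roudenko, \emph{Threshold solutions for the nonlinear Schr\"odinger equation}, Rev. Mat. Iberoam. 38 (2022); arXiv:2010.14434.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, American Mathematical Society, 2003.

\bibitem{DR} T. Duyckaerts and S. Roudenko, \emph{Threshold solutions for the focusing 3D cubic Schr\"odinger equation}, Rev. Mat. Iberoam. 26 (2010).

\bibitem{FXC} D. Fang, J. Xie and T. Cazenave, \emph{Scattering for the focusing energy-subcritical nonlinear Schr\"odinger equation}, Sci. China Math. 54 (2011).

\bibitem{FJ} R. Fukuizumi and L. Jeanjean, \emph{Stability of standing waves for a nonlinear Schr\"odinger equation with a repulsive Dirac delta potential}, Discrete Contin. Dyn. Syst. 21 (2008).

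\bibitem{FOO} R. Fukuizumi, M. Ohta and T. Ozawa, \emph{Nonlinear Schr\"odinger equation with a point defect}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).

\bibitem{GIg} S. Gustafson and T. Inui, \emph{Blow-up or grow-up for the threshold solutions to the nonlinear Schr\"odinger equation}, Dyn. Partial Differ. Equ. 20 (2023).

\bibitem{GIh} S. Gustafson and T. Inui, \emph{Threshold even solutions to the nonlinear Schr\"odinger equation with delta potential at high frequencies}, arXiv:2211.15591.

\bibitem{GIl} S. Gustafson and T. Inui, \emph{Scattering and blow-up for threshold even solutions to the nonlinear Schr\"odinger equation with repulsive delta potential at low frequencies}, arXiv:2310.08859.

\bibitem{II} M. Ikeda and T. Inui, \emph{Global dynamics below the standing waves for the focusing semilinear Schr\"odinger equation with a repulsive Dirac delta potential}, Anal. PDE 10 (2017); arXiv:1606.02898.

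\bibitem{In} T. Inui, \emph{Remark on blow-up of the threshold solutions to the nonlinear Schr\"odinger equation with the repulsive Dirac delta potential}, RIMS K\^oky\^uroku Bessatsu.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006).

\bibitem{LY} B. Liu and B. Yang, \emph{Finite-time blowup for focusing nonlinear Schr\"odinger equations with $0<s_c\le1/2$}, arXiv:2612.14554.

\bibitem{Na} K. Nakanishi, \emph{Global dynamics above the first excited energy for the nonlinear Schr\"odinger equation with a potential}, Comm. Math. Phys. 354 (2017); arXiv:1603.02361.

\bibitem{NS} K. Nakanishi and W. Schlag, \emph{Global dynamics above the ground state energy for the cubic NLS equation in 3D}, Calc. Var. Partial Differential Equations 44 (2012); arXiv:1007.4025.

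\bibitem{We} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985).

\bibitem{Y} B. Yang, \emph{Finite-time blowup for the 3D focusing cubic nonlinear Schr\"odinger equation}, arXiv:2611.40675.

\end{thebibliography}

\end{document}
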